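\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\title{Sharp counts of the subgroups of simple groups and of their isomorphism types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $\sigma(G)$ for the number of subgroups of a finite group $G$, and
$\sigma_\iota(G)$ for that number up to isomorphism. For every simple group $L$
of Lie type over a field of order $p^e$, with Sylow $p$-subgroups of order
$p^n$, we prove that
\[
 \log_p\sigma(L)=\tfrac14a^2e^2+O(n^{9/5}),\qquad
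 \log_p\sigma_\iota(L)=\tfrac14b^2e^2+O(n^{9/5}),
\]
with explicit integers $a\ge b$ and absolute implied constants. No family or
characteristic is excluded. We also show that
$\sigma_\iota(\Alt_k)=2^{k^2/16+O(k^{3/2})}$. The main tool is a theorem on
arbitrary groups of order $p^n$: up to a factor $p^{O(n^{9/5})}$, such a group
has no more subgroups than one of its abelian sections.
\end{abstract}

\maketitle

\section{Introduction}

Pyber \cite{Py} estimated the number of subgroups of the symmetric group of
degree $k$ and conjectured that it is $2^{k^2/16+o(k^2)}$. Roney-Dougal and
Tracey \cite{RT} recently proved this. Kassabov, Tyburski and Wilson \cite{KTW}
studied the other simple groups as well. They showed that identifying isomorphic
subgroups usually changes the logarithm of the count by at most a constant
factor. Here we find the leading constants, for both counts and in every family.

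{\bf Notation.} Groups are finite, $p$ is a prime, $q=p^e$, and $\log=\log_p$.
The number of subgroups of $G$ is $\sigma(G)$, and the number of their
isomorphism types is $\sigma_\iota(G)$. For a $p$-group $P$ put
$\ab(P)=\max_{H\le P}\log|H/H'|$. All implied constants are absolute. For Suzuki
and Ree groups $q$ is the order of the defining field. For the other twisted
groups we follow the convention $\PSU_d(q)\le\PSL_d(q^2)$.

\begin{thm}\label{main}
Let $L$ be a simple group of Lie type over $\F_q$ with Sylow $p$-subgroups of
order $p^n$. Then
\[
 \log\sigma(L)=\frac{a^2e^2}{4}+O(n^{9/5}),\qquad
 \log\sigma_\iota(L)=\frac{b^2e^2}{4}+O(n^{9/5}),
\]
where $a$ and $b$ are as follows.
\[
\begin{array}{l|c|l}
L&a&b\\ \hline
\PSL_d,\ d\ge3&\lfloor d^2/4\rfloor&a\\
\PSU_d,\ d\ge3&\lfloor d^2/4\rfloor&a-1\text{ if }d\equiv2\ (\mathrm{mod}\ 4),\text{ else }a\\
\PSp_{2m},\ m\ge1&m(m+1)/2&a-1\\
\Omega_{2m+1},\ m\ge3,\ p\text{ odd}&m(m+1)/2&a\\
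\mathrm P\Omega^\pm_{2m},\ m\ge4&\lfloor m^2/2\rfloor&a\\
G_2&4&2\text{ if }p=3,\text{ else }4\\
F_4&14&12\text{ if }p=2,\text{ else }14\\
{}^3D_4,\ E_6,\ {}^2E_6,\ E_7,\ E_8&8,\ 20,\ 20,\ 35,\ 64&a\\
{}^2B_2,\ {}^2G_2,\ {}^2F_4&1,\ 2,\ 6&1,\ 1,\ 6
\end{array}
\]
Furthermore, $\log_2\sigma_\iota(\Alt_k)=k^2/16+O(k^{3/2})$.
\end{thm}

Let $r$ be the untwisted rank. Both $n$ and $ae$ have order $r^2e$, so the error
is $o(r^4e^2)$ as $re\to\infty$, uniformly in $p$. As $r\to\infty$, both
logarithms divided by $r^4e^2$ tend to $1/64$ for linear and unitary groups, and
to $1/16$ for symplectic and orthogonal groups. In fixed rank the two leading
constants differ exactly when $b<a$.

The main theorem of \cite{KTW} places these ratios between $1/64$ and $1/4$ for
classical groups, and between $2^{-100}$ and $1/4$ for exceptional and twisted
groups. It omits $\PSL_2(q)$ and the Suzuki groups, the latter being treated only
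under an unproved hypothesis on finite fields. For $\sigma_\iota(\Alt_k)$ it has
$1/36$ in place of $1/16$. It also states the value $1/64$ in type $A$. However,
in the arXiv version that upper bound rests on taking the unitriangular group to
have order about $q^{d^2/4}$. The order is $q^{d(d-1)/2}$, for which the same
argument gives $1/16$. Our proof confirms $1/64$ as the limit in growing rank.

The upper bounds for groups of Lie type come from a general fact.

\begin{thm}\label{pgroup}
If $P$ has order $p^n$, then
\[
 \log\sigma(P)=\max_A\log\sigma(A)+O(n^{9/5}),
\]
where $A$ runs over the abelian sections of $P$. In particular,
$\log\sigma(P)\le\ab(P)^2/4+O(n^{9/5})$.
\end{thm}

We do not claim that the error terms are optimal. Theorem~\ref{main} depends on
the classification of finite simple groups through \cite{KR} and \cite{RT}.
Theorem~\ref{pgroup} does not.

\subsection{Proof overview}

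Call $O(n^{4/5})$ elements \emph{few}, and write $x\lesssim y$ if
$x\le y\,p^{O(n^{9/5})}$. Choosing few elements in a group of order $p^{O(n)}$
costs a factor $\lesssim1$. We use freely that a group of order $p^m$ has at most
$4p^{k(m-k)}$ subgroups of order $p^k$ \cite[Lemma~4.2]{Sh}, and that $\F_p^m$ has
at least $p^{k(m-k)}$.

We first show that few elements determine an almost abelian section which almost
contains a given subgroup. The format is that of the container method
\cite{BMS,ST}. The ingredients are Sims' small subgroups with full derived group
\cite{Si}, a measuring argument in the style of \cite{CD}, and a passage to small
conjugacy classes in the spirit of \cite{Ne}.

Next we compute $\ab(U)$ for a Sylow subgroup $U$ of $L$. Leading roots, as used
for abelian subalgebras in \cite{Ma,PS}, turn this into Mantel's problem for root
systems. The analogous bound $d^2/4$ for generators of $p$-subgroups of
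$\mathrm{GL}_d(p)$ goes back to Patterson \cite{Pa}. A cancellation argument then
shows that $\Omega_1(Z(U))$ can be factored out when counting isomorphism types.

For lower bounds we mark elements of a subgroup so that its embedding can be
recovered. This idea is from \cite{KTW}. Choosing the marks at random makes it
sharp and removes the hypothesis for Suzuki groups.

\section{Containers in $p$-groups}

\subsection{Two estimates for alternating forms}

\begin{lemma}\label{forms}
Let $\Lambda$ be a $w$-dimensional space of alternating forms on an
$\F_p$-space $V$, and let $\rho\ge1$.
\begin{enumerate}
\item[(a)] There is a subspace $X$ of dimension $O(\sqrt w+w/\rho)$ such that
every member of $\Lambda$ vanishing on $X\times X$ has rank less than $\rho$.
\item[(b)] If all members of $\Lambda$ have rank at most $\rho$, then they all
vanish on $X\times X$ for some $X$ of codimension at most $\rho^2$.
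\end{enumerate}
\end{lemma}

\begin{proof}
(a) Adding a suitable pair of vectors to $X$ lowers the dimension of the space of
forms vanishing on $X\times X$. So $2w$ vectors leave only the zero form, which
settles the case $\rho<8$.

Let $\rho\ge8$ and $w\ge1$. Put $t=\lceil16(\sqrt w+w/\rho)\rceil$ and
$j=\lfloor\min(\rho,t)/2\rfloor$. Span $X$ by independent uniform vectors
$u_1,\dots,u_t,v_1,\dots,v_t$. Suppose $f$ has rank at least $\rho$. The
functionals $f(u_i,\cdot)$ span a space of dimension at most $j$ with probability
at most
\[
 \tbinom tj\,p^{-(\rho-j)(t-j)}\le 2^tp^{-\rho t/4}\le p^{-2w}.
\]
Otherwise they kill all the $v_i$ with probability at most
$p^{-(j+1)t}\le p^{-2w}$. There are fewer than $p^w$ such forms $f$, so some
choice of $X$ works.

(b) For as long as possible, choose $f_k\in\Lambda$ and vectors $u_k,v_k$ in the
common radical of $f_1,\dots,f_{k-1}$ with $f_k(u_k,v_k)\ne0$. Say this lasts $m$
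steps. Then $f_k(u_i,v_j)=0$ whenever $\max(i,j)>k$. Consider the matrix
$(\sum_kc_kf_k(u_i,v_j))_{i,j}$. Its principal minor on the indices $k,\dots,m$
depends only on $c_k,\dots,c_m$. It is affine in $c_k$, with slope $f_k(u_k,v_k)$
times the minor on $k+1,\dots,m$. Choosing $c_m,\dots,c_1$ in turn makes the
matrix invertible, so $m\le\rho$. Take for $X$ the common radical of
$f_1,\dots,f_m$.
\end{proof}

For a $p$-group $Q$ let $\Lambda(Q)$ be the space of forms $\lambda([x,y])$ on
$Q/\Phi(Q)$, where $\lambda$ is a linear functional on
$Q'/\Phi(Q')\gamma_3(Q)$. Suppose that $Y\le Q$ and that no nonzero member of
$\Lambda(Q)$ vanishes on $Y\times Y$. Then $Y'\gamma_3(Q)=Q'$. In a nilpotent
group this forces
\begin{equation}\label{sims}
 Y'=Q';
\end{equation}
see \cite[Proposition~3.8]{BNV}.

\subsection{Proof of Theorem~\ref{pgroup}}

\begin{prop}\label{core}
A $p$-group $H$ of order at most $p^n$ has subgroups $Y\le H_1$ such that
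$\log|H:H_1|\le n^{3/4}$, $Y$ has $O(n^{3/4})$ generators, and $Y'=H_1'$.
\end{prop}

\begin{proof}
Choose $H_1\le H$ maximizing $n^{1/4}\log|H_1|-\log|H_1'|$. Comparison with $H$
gives the bound on the index. Comparison with any $M\le H_1$ gives
\[
 \log|H_1':M'|\le n^{1/4}\log|H_1:M|.
\]
Apply Lemma~\ref{forms}(a) to $\Lambda(H_1)$ with $\rho=n^{1/4}$. We get
$O(n^{3/4})$ elements such that the space $\Lambda_0$ of forms vanishing on their
span consists of forms of rank less than $\rho$. By Lemma~\ref{forms}(b),
$\Lambda_0$ vanishes on a subgroup $M$ with $\log|H_1:M|\le n^{1/2}$. Hence
$\dim\Lambda_0\le\log|H_1':M'|\le n^{3/4}$. After adding $2\dim\Lambda_0$ further
elements, \eqref{sims} applies.
\end{proof}

\begin{thm}\label{container}
Let $P$ be a $p$-group of order at most $p^n$. To each $H\le P$ one can assign a
subgroup $C\le P$, its \emph{container}, so that:
\begin{enumerate}
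\item[(a)] the number of containers is $\lesssim1$;
\item[(b)] $H$ is generated by $H\cap C$ and few elements;
\item[(c)] the number of subgroups with container $C$ is $\lesssim\sigma(C/C')$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $Y\le H_1\le H$ from Proposition~\ref{core} and put $N=Y'$. Then $A=H_1/N$
is an abelian subgroup of $\bar P=N_P(N)/N$. Choose $\lceil n^{4/5}\rceil$ random
elements of $A$, and let $D_0\ge A$ be their centralizer in $\bar P$. An element
$y\in\bar P$ with $\log|A:C_A(y)|>n^{1/5}$ lies in $D_0$ with probability less
than $p^{-n}$. So we may assume that
\[
 \log|A:C_A(y)|\le n^{1/5}\quad\text{for all }y\in D_0 .
\]
While $D_j$ has an element $y_j$ with more than $p^{n^{2/5}}$ conjugates in
$D_j$, put $D_{j+1}=C_{D_j}(y_j)$. This stops after at most $n^{3/5}$ steps, at a
group $D$ with $\log|A:A\cap D|\le n^{4/5}$. Vaughan-Lee \cite{VL} proved that a
$p$-group whose conjugacy classes have size at most $p^s$ has derived group of
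order at most $p^{s(s+1)/2}$. Hence $\log|D'|\le n^{4/5}$.

Let $C$ be the preimage of $D$. It is determined by few elements, namely the
generators of $Y$, the random elements and the $y_j$. This gives (a). Also
$\log|H:H\cap C|=O(n^{4/5})$, which gives (b). Since $N\le H$, the index of
$H\cap C$ in $(H\cap C)C'$ is at most $|D'|$. There are $\sigma(C/C')$ choices
for $(H\cap C)C'$. Each has at most $p^{nk}$ subgroups of index at most $p^k$, as
one sees by descending through maximal subgroups. With (b) this gives (c).
\end{proof}

Summing (c) over the containers gives the upper bound in Theorem~\ref{pgroup}.
The lower bound holds because $\sigma(P)\ge\sigma(A)$ for every section $A$.\qed

\section{Tools for groups of Lie type}

From now on $L$ is as in Theorem~\ref{main}, and $U$ is its standard Sylow
$p$-subgroup. Thus $|U|=p^n$ and $|L|\le p^{3n}$. We may ignore finitely many
groups $L$. Standard facts on root subgroups $X_\gamma$ and commutator relations
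are taken from \cite{GLS}.

\subsection{Passing to a Sylow subgroup}

Kov\'acs and Robinson \cite{KR} proved that if $H$ is a finite linear group of
degree $d$ in characteristic $p$, then $H/O_p(H)$ has at most $3d/2$ generators.
A central extension of $L$ is linear of degree $O(\sqrt n)$. So every $H\le L$ is
generated by $O_p(H)$ and few elements. By Theorem~\ref{pgroup},
\begin{equation}\label{upper}
 \sigma(L)\lesssim\sigma(U)\lesssim p^{\ab(U)^2/4}.
\end{equation}

Call $H$ a \emph{retract} of $G$ if $G=Z_1\rtimes H$, where $Z_1$ is an
elementary abelian $p$-group centralized by a Sylow $p$-subgroup of $G$.

\begin{lemma}\label{retract}
If $|G|_p\le p^n$, then the retracts of $G$ have at most $2^n$ isomorphism types.
\end{lemma}

\begin{proof}
Let $M$ be the product of all normal elementary abelian $p$-subgroups of $G$
centralized by a Sylow $p$-subgroup. It is elementary abelian, and $G$ acts on it
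as a $p'$-group. So it is a semisimple module, and its submodules have at most
$2^n$ isomorphism types.

Suppose that $G=Z_1\rtimes H=\tilde Z_1\rtimes\tilde H$ with $Z_1\cong\tilde Z_1$
as submodules of $M$. Their complements $M\cap H$ and $M\cap\tilde H$ are then
isomorphic submodules. These have a common complement $D$, as do any two
subspaces of equal dimension in a vector space. Hence $H\cong G/D\cong\tilde H$.
\end{proof}

\begin{prop}\label{cancel}
Let $Z\le U$ be elementary abelian. Let $\mathcal H$ be a set of subgroups
$H\le L$ such that $H\cap U$ is a Sylow $p$-subgroup of $H$ and centralizes $Z$.
Then the number of isomorphism types in $\mathcal H$ is $\lesssim$ the number of
groups $O_p(H)Z$ with $H\in\mathcal H$. In particular, if $Z\le Z(U)$ then
\begin{equation}\label{upperiso}
 \sigma_\iota(L)\lesssim\sigma(U/Z)\lesssim p^{\ab(U/Z)^2/4}.
\end{equation}
\end{prop}

\begin{proof}
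Put $R=O_p(H)$ and $S=H\cap U$. Write $H=RH_0$, where $H_0$ has few generators.
The group
\[
 R^*=\bigcap_{h\in H}(RZ)^h=\bigcap_{h\in H_0}(RZ)^h
\]
is normalized by $H$, and $H^*=R^*H=R^*H_0$ is determined by $RZ$ and $H_0$. By
Lemma~\ref{retract} it suffices to show that $H$ is a retract of $H^*$.

We have $R^*=R(R^*\cap Z)$, and $R^*\cap Z$ lies in the $H$-module
$M=\Omega_1(Z(R^*))$. A complement to $R\cap Z$ in $R^*\cap Z$ is therefore a
complement to $M\cap R$ in $M$, and $S$ centralizes it. Since $|H:S|$ is prime to
$p$, averaging gives an $H$-invariant complement $Z_1$. It is centralized by $S$,
being isomorphic to $M/(M\cap R)$. Finally $H\cap Z_1\le R\cap Z_1=1$, so
$H^*=Z_1\rtimes H$.
\end{proof}

\subsection{Marked subgroups}

\begin{prop}\label{mark}
Let $Q$ be a $p$-group of order at most $p^n$, with an elementary abelian quotient
$Q/Q_2$ of rank $v$. Let $Y=\langle y_1,\dots,y_t\rangle\le Q$ satisfy $Q'\le Y$
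and $C_Q(Y)\le Q_2$. Then
\[
 \log\sigma_\iota(Q)\ge v^2/4-O(tn).
\]
Such a $Y$ exists with $t=O(\sqrt n)$ if, for some $\rho$ with
$\sqrt n=O(\rho)$, every nonzero form in $\Lambda(Q)$ has rank at least $\rho$ and
every element outside $Q_2$ has at least $p^\rho$ conjugates.
\end{prop}

\begin{proof}
There are at least $p^{v^2/4-O(tn)}$ subgroups $J$ with $YQ_2\le J\le Q$. Suppose
an isomorphism $\phi:J\to\tilde J$ between two of them fixes every $y_i$. Since
$Y$ is normal in $Q$, each $g\in J$ acts on $Y$ as $\phi(g)$ does. Hence
$g\in C_Q(Y)\phi(g)\subseteq\tilde J$, and $J=\tilde J$. So a member of a given
isomorphism class is determined by the images of the $y_i$ in a fixed model of
that class. Each class therefore has at most $p^{tn}$ members.

For the last claim, Lemma~\ref{forms}(a) and \eqref{sims} give $O(\sqrt n)$
elements generating a group that contains $Q'$. Add $\lfloor n/\rho\rfloor+1$
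random elements. An element outside $Q_2$ centralizes these with probability less
than $p^{-n}$.
\end{proof}

\subsection{Leading roots}

In this subsection $L$ is not a Suzuki or Ree group. So it is defined by a root
system $\Delta$ of rank $r$ and a $q$-Frobenius map $F$. Let $\mathfrak u$ be the
Lie algebra over $\bar\F_p$ spanned by the Chevalley basis vectors $\xi_\alpha$,
$\alpha\in\Delta^+$. Call $\alpha$ and $\beta$ \emph{linked} if
$[\xi_\alpha,\xi_\beta]\ne0$. Call $T\subseteq\Delta^+$ \emph{free} if it contains
no two linked roots together with their sum. The two simple roots of a subsystem
of type $A_2$ or $B_2$ are linked in every characteristic, provided
$\Delta\ne G_2$.

Order $\Delta^+$ by a generic linear functional that is positive on it. The
\emph{leading root} of a nonzero vector of $\mathfrak u$ is the least root in its
support. Let $Z$ be either trivial or the highest root subgroup, and let
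$\mathfrak z$ be the corresponding subspace of $\mathfrak u$. For a subalgebra
$\mathfrak k\supseteq\mathfrak z$, let $\Psi$ and $\Psi'$ be the sets of leading
roots of $\mathfrak k$ and of $[\mathfrak k,\mathfrak k]+\mathfrak z$. Put
$T(\mathfrak k)=\Psi\setminus\Psi'$. The sum of two linked roots of $\Psi$ lies in
$\Psi'$, so $T(\mathfrak k)$ is free.

\begin{lemma}\label{lead}
We have $\ab(U/Z)\le e\max|T(\mathfrak k)|$, the maximum being over $F$-stable
subalgebras $\mathfrak k\supseteq\mathfrak z$.
\end{lemma}

\begin{proof}
Filter $U/Z$ by root height. The graded Lie ring is the $\F_q$-algebra
$\mathfrak n=(\mathfrak u/\mathfrak z)^F$. A subgroup $H$ gives an
$\F_p$-subalgebra $\mathfrak h$ with
$\log|H/H'|\le\dim\mathfrak h/[\mathfrak h,\mathfrak h]$.

Now $\mathfrak n\otimes_{\F_p}\F_q$ is the direct sum of the $e$ Galois twists of
$\mathfrak n$. Intersecting with partial sums filters $\mathfrak h\otimes\F_q$ by
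ideals. Up to a twist, the $e$ quotients are $\F_q$-subalgebras of $\mathfrak n$,
so they are forms of $F$-stable algebras $\mathfrak k/\mathfrak z$. The
abelianization of $\mathfrak k/\mathfrak z$ has dimension $|T(\mathfrak k)|$, and
the dimension of the abelianization is subadditive in extensions.
\end{proof}

Given an $F$-stable set of simple roots, the \emph{level} of a root is the sum of
its coefficients on that set. Let $Q_i\le U$ consist of the elements supported on
levels at least $i$, and put $Q=Q_1$. If $v$ roots have level one, then $Q/Q_2$ is
elementary abelian of rank $ve$. Hence
\begin{equation}\label{lower}
 \log\sigma(L)\ge\lfloor v^2e^2/4\rfloor .
\end{equation}

\begin{lemma}\label{radical}
Let $\rho\ge1$ with $r=O(\rho)$. Suppose that each root of level one is linked to
at least $\rho$ roots of level one. Suppose also that each root of level $i\ge2$
is a sum of linked roots of levels $1$ and $i-1$, in at least $\rho$ ways when
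$i=2$. Then $\log\sigma_\iota(L)\ge v^2e^2/4-O(n^{3/2})$.
\end{lemma}

\begin{proof}
The graded Lie ring of $Q$ is an $\F_q$-form of the span of the $\xi_\alpha$ of
positive level. It is generated in level one, so $Q_i=\gamma_i(Q)$. Ranks may be
computed over $\bar\F_p$.

If a vector $x$ of level one has leading root $\alpha$, then the brackets
$[x,\xi_\beta]$ with $\beta$ linked to $\alpha$ have distinct leading roots. So
elements outside $Q_2$ have at least $q^\rho$ conjugates.

Let $\lambda\ne0$ be a linear functional on level two, and let $\gamma$ be the
greatest root with $\lambda(\xi_\gamma)\ne0$. Write $\gamma=\alpha_i+\beta_i$ as
in the hypothesis, with $\alpha_1<\dots<\alpha_\rho$. The matrix
$(\lambda[\xi_{\alpha_i},\xi_{\beta_j}])$ is triangular and invertible. Every
$\F_p$-linear functional is the trace of an $\F_q$-linear one. So nonzero forms in
$\Lambda(Q)$ have rank at least $\rho e$. As $n=O(r^2e)$,
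Proposition~\ref{mark} applies.
\end{proof}

\section{Classical groups}

\begin{lemma}\label{freeclassical}
A free set has at most $\lfloor d^2/4\rfloor$ roots in type $A_{d-1}$, at most
$m(m+1)/2$ in types $B_m$ and $C_m$, and at most $\lfloor m^2/2\rfloor$ in type
$D_m$. In type $C_m$ the bound drops by one if the set omits the highest root
$2\eps_1$.
\end{lemma}

\begin{proof}
In type $A$, regard $\eps_i-\eps_j$ as an edge $ij$. A free set is a
triangle-free graph, and Mantel's theorem applies.

In the other types call $\eps_i\pm\eps_j$ the two edges on $ij$, and call $\eps_i$
or $2\eps_i$ the loop at $i$. If no pair carries two edges of the free set $T$,
then $T$ has at most $\binom m2$ edges and all claims follow.

Suppose that $i<j$ carries two. For each other index $k$, at most one of $ik$ and
$jk$ carries an edge of $T$, since otherwise $T$ contains the positive roots of an
$A_2$. So at most $2m-2$ edges of $T$ meet $\{i,j\}$. At most one of $i,j$ has a
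loop, and in type $C$ it is not $j$. Delete $i$ and $j$ and use induction on $m$.
For the last claim, either $i=1$ and no loop is deleted, or the index $1$ remains
and induction again applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for classical groups]
\emph{Upper bounds.} Lemmas~\ref{lead} and~\ref{freeclassical} give
$\ab(U)\le ae$, so \eqref{upper} bounds $\sigma(L)$. When $b=a-1$, let $Z$ be the
highest root subgroup. By \eqref{upperiso} it suffices to show that
$|T(\mathfrak k)|<a$. For symplectic groups this is Lemma~\ref{freeclassical}.

Let $L=\PSU_{2m}(q)$ with $m$ odd, and suppose that $T=T(\mathfrak k)$ has $m^2$
roots. Then $T$ is a complete bipartite graph with parts of size $m$. There are no
$i<j<k<l$ alternating between the parts, since the edge $il$ would then lie in
$\Psi'$. So one part is an interval $\{s+1,\dots,s+m\}$. As $T$ omits the highest
root, $0<s<m$. Thus $T$ contains the simple roots $\alpha_s$ and $\alpha_{m+s}$.
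No other simple root lies in $\Psi$, because adding it to a suitable root of $T$
would give a root of $T$.

We are free to order the roots by a small perturbation of a generic $F$-invariant
functional, with $\alpha_{m-i}<\alpha_{m+i}$ for $0<i<m$. If $x\in\mathfrak k$ has
leading root $\alpha_{m+s}$, then $F(x)\in\mathfrak k$ has leading root
$\alpha_{m-s}$. Hence $m-s=s$, which contradicts that $m$ is odd.

\emph{Lower bounds.} For linear and unitary groups use the flag with blocks of
sizes $(k,l,k')$, where $k=k'$ in the unitary case. Here $v=l(d-l)$, and
Lemma~\ref{radical} holds with $\rho=\min(k,l,k')$. We can choose $l$ within $1$
of $d/2$ and $|k-k'|\le1$ so that $v=b$.

For orthogonal groups of dimension $D\in\{2m,2m+1\}$, use the stabilizer of a
totally singular $k$-space with $k=\lceil m/2\rceil$. Then $v=k(D-2k)=a$, and
Lemma~\ref{radical} holds with $\rho=\min(k-1,D-2k)$.

For symplectic groups, and unitary groups with $d$ even, the stabilizer of a
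maximal isotropic space has $v=a$. So \eqref{lower} gives the bound for
$\sigma(L)$.

It remains to treat $\sigma_\iota(\PSp_{2m}(q))$ for $m\ge2$. Define levels by
the first and last simple roots. The roots of level one are $\eps_1-\eps_j$ and
$\eps_i+\eps_j$ with $2\le i\le j$, so $v=a-1$. The group $Q_2$ is elementary
abelian of order $q^m$, with roots $\eps_1+\eps_j$ for $j\ge1$. We have
\[
 [x_{\eps_1-\eps_j}(s),x_{2\eps_j}(t)]=x_{\eps_1+\eps_j}(\pm st)\,x_{2\eps_1}(\pm s^2t).
\]
A nonzero form in $\Lambda(Q)$ comes from a nonzero functional on $Q_2$. For some
$j$ it therefore restricts to $\Tr((cs+c's^2)t)$ with $(c,c')\ne(0,0)$. So its
rank is at least $\max(1,e-1)$. Since $\dim\Lambda(Q)\le me$,
Lemma~\ref{forms}(a) and \eqref{sims} give $O(m+\sqrt{me})=O(\sqrt n)$ elements
generating a group that contains $Q'$.

Add the elements $x_{\eps_1-\eps_j}(1)$ and $x_{2\eps_j}(1)$ for $j\ge2$. Level
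one consists of pairs $(u,M)$ of a vector and a symmetric matrix, and the bracket
into level two is $Mu'-M'u$. So the centralizer of these elements lies in $Q_2$,
and Proposition~\ref{mark} applies.
\end{proof}

\section{Alternating groups}

\begin{proof}[Proof of Theorem~\ref{main} for $\Alt_k$]
The upper bound follows from $\sigma(\mathrm{Sym}_k)\le2^{k^2/16+O(k^{3/2})}$,
which is \cite[Theorem~1]{RT}.

Let $m=\lfloor(k-2)/4\rfloor$. Then $Q=D_8^m$ embeds in $\mathrm{Sym}_{4m}$, and
hence in $\Alt_k$. Write $D_8=\langle g,h\rangle$, and place the $m$ factors in a
square grid of side $\lceil\sqrt m\rceil$. Let $g_i$ have entry $g$ throughout row
$i$, and let $h_j$ have entry $h$ throughout column $j$, all other entries being
$1$. The commutator $[g_i,h_j]$ generates the centre of the factor in position
$(i,j)$. So $Y=\langle g_i,h_j\rangle$ contains $Q'$. It projects onto every
factor, so $C_Q(Y)=Q'$. Proposition~\ref{mark} with $v=2m$ gives
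$\log_2\sigma_\iota(Q)\ge m^2-O(m^{3/2})$.
\end{proof}

\section{Small rank and exceptional groups}

Throughout this section $n=O(e)$. Simple roots are numbered as in Bourbaki.

\subsection{Types $G_2$, ${}^3D_4$, $F_4$, $E_6$, ${}^2E_6$, $E_7$, $E_8$}\label{exc}

The twelve positive roots of $D_4$ split into three \emph{frames}, each of four
orthogonal roots. For a root in one frame, the $A_2$ subsystems through it match
the other two frames bijectively. Suppose that $T$ contains the positive roots of
no $A_2$. If $T$ meets one frame, then it has at most four roots in the other two.
Hence
\begin{equation}\label{frame}
 |T|\le8,\quad\text{and}\quad|T|\le6\text{ unless $T$ contains a frame.}
\end{equation}

\begin{lemma}
In these types a free set $T$ has at most $a$ roots.
\end{lemma}

\begin{proof}
Type $D_4$ is covered by \eqref{frame}.

In type $E_r$ let $h$ be the Coxeter number, and let roots have squared length
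$2$. Each $\alpha\in T$ lies in $h-2$ subsystems of type $A_2$, and each of these
contains at most one other root of $T$. Cauchy--Schwarz for the eigenvalues of
$\sum_{\alpha\in T}\alpha\alpha^{\mathsf t}$ gives
\[
 4|T|^2/r\le\sum_{\alpha,\beta\in T}(\alpha,\beta)^2\le(h+2)|T|.
\]
So $|T|\le21,35,64$ for $r=6,7,8$. If equality holds in $E_6$, then every $A_2$
contains $0$ or $2$ roots of $T$. Then $T$ is the set of odd positive roots for a
homomorphism of the root lattice onto $\mathbb Z/2$. The even roots form a system
$D_5$ or $A_5A_1$, so $|T|$ is $16$ or $20$, a contradiction.

In $F_4$ the long roots and the short roots each form a $D_4$. Given a long frame
and a short frame, their eight roots make up the positive roots of two subsystems
$B_2$. So if $T$ contains a frame of one length, then it has at most two roots in
each frame of the other length. By \eqref{frame}, $|T|\le8+6$.

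In $G_2$ let $\alpha$ and $\beta$ be the short and long simple roots. The set $T$
contains neither $\{\alpha,\beta,\alpha+\beta\}$ nor
$\{\beta,3\alpha+\beta,3\alpha+2\beta\}$. For odd $p$ it does not contain
$\{\alpha,\alpha+\beta,2\alpha+\beta\}$, and for $p=2$ it does not contain
$\{\alpha,2\alpha+\beta,3\alpha+\beta\}$. In either case the three triples have no
common root, so $|T|\le4$.
\end{proof}

Thus \eqref{upper} gives the upper bound for $\sigma(L)$. For the lower bounds,
define levels by one simple root as follows.
\[
\begin{array}{l|ccccccc}
\Delta&G_2&D_4&F_4&E_6&E_7&E_8&F_4\ (p=2)\\ \hline
\text{simple root}&\alpha_2&\alpha_2&\alpha_1&\alpha_2&\alpha_2&\alpha_1&\alpha_2\\
\text{roots by level}&4,1&8,1&14,1&20,1&35,7&64,14&12,6,2
\end{array}
\]
The first six columns have $v=a$, so \eqref{lower} settles $\sigma(L)$.

The Weyl group of the Levi subgroup is transitive on the roots of a given level
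and length. So in the simply laced cases Lemma~\ref{radical} holds with $\rho=1$.
In the first column for $F_4$, and for $G_2$, the roots of level one pair off to
the highest root. The structure constants are $\pm1,\pm2$ and $\pm1,\pm3$
respectively. So the lemma applies unless $L$ is $F_4(2^e)$ or $G_2(3^e)$.

Write roots of $F_4$ as strings $c_1c_2c_3c_4$ of coefficients. For $F_4(2^e)$ the
lemma applies to the last column, because of the linked sums $0100+1120$,
$0110+1111$ and $0100+1242$. The group $G_2(3^e)$ contains $\mathrm{SL}_3(q)$,
whose Sylow subgroup gives $v=2$. This proves Theorem~\ref{main} in these types,
except for the upper bounds on $\sigma_\iota(F_4(2^e))$ and
$\sigma_\iota(G_2(3^e))$. Those are proved in \S\ref{F4} and \S\ref{G2}.

\subsection{Types ${}^2B_2$ and ${}^2G_2$, Suzuki and small Ree groups}

Put $Z=\gamma_3(U)$. It is trivial for ${}^2B_2$, and it is central and elementary
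abelian of order $q$ for ${}^2G_2$. The group $U/Z$ is a central extension of
$\F_q$ by $\F_q$ with commutator map $st^\theta-s^\theta t$, where
$s^{\theta^2}=s^p$. For $s\ne0$ this vanishes only when $t\in\F_ps$. A group has
abelianization no larger than the centralizer of any of its elements, so
$\ab(U/Z)\le e+1$. Hence $\ab(U)\le ae+1$, and \eqref{upper} and \eqref{upperiso}
give the upper bounds.

For $c\ne0$ the form
\[
 \Tr\bigl(c(st^\theta-s^\theta t)\bigr)=\Tr\bigl((cs-c^\theta s^p)t^\theta\bigr)
\]
has radical of order at most $p$. So Proposition~\ref{mark} applies to $Q=U$ and
$Q_2=U'$ with $\rho=e-1$ and $v=e$. Finally, in ${}^2G_2(q)$ the group $U'$ is
elementary abelian of order $q^2$, which gives the lower bound for $\sigma(L)$.

\subsection{Type ${}^2F_4$, large Ree groups}\label{Ree}

In $F_4(2^e)$ the nontrivial commutators of positive root elements are
\begin{equation}\label{comm}
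[x_\alpha(s),x_\beta(t)]=
\begin{cases}
x_{\alpha+\beta}(st)&\text{if $\alpha,\beta,\alpha+\beta$ have equal length,}\\
x_{\alpha+\beta}(st)\,x_{\alpha+2\beta}(st^2)&\text{if $\alpha$ is long and $\beta,\alpha+\beta$ are short.}
\end{cases}
\end{equation}
Let $\omega$ be a linear functional that is positive on $\Delta^+$. Put
$\nu=\omega$ on short roots and $\nu=\omega/\sqrt2$ on long roots. The roots on
the right of \eqref{comm} have $\nu\ge\nu(\alpha)+\nu(\beta)$, with equality
exactly in the first case. So $\nu$ defines a central filtration. For generic
$\omega$, each nonidentity element of the Sylow subgroup has a leading root and a
leading coefficient.

For ${}^2F_4(q)$ take $\omega(\alpha_2)=\sqrt2\,\omega(\alpha_3)=\sqrt2$ and
$\omega(\alpha_1)=\sqrt2\,\omega(\alpha_4)$, with $\omega(\alpha_4)$ very small.
The graph symmetry pairs each short root $\beta$ with a long root $\beta^*$ of the
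same value of $\nu$. Leading terms in $U$ have the form
$x_\beta(t)x_{\beta^*}(t^\theta)$, and we index them by the short roots. In
increasing order these are
\[
 0001\mid0010,0011\mid0110,0111,1110,1111\mid0121,1121\mid1221\mid1231,1232.
\]
The six blocks have $\nu$ close to $0$, $1$, $1+\sqrt2$, $2+\sqrt2$, $2+2\sqrt2$
and $3+2\sqrt2$.

In either group, let $H\le U$. Let $h_\gamma$ and $k_\gamma$ be the
$\F_2$-dimensions of the spaces of leading coefficients at $\gamma$ of $H$ and of
$H'$. Put $T_j=\{\gamma:k_\gamma<j\le h_\gamma\}$, so that
$\log|H/H'|=\sum_{j=1}^e|T_j|$. By \eqref{comm},
\begin{equation}\label{grow}
 h_{\alpha+\beta}\ge k_{\alpha+\beta}\ge h_\beta
 \quad\text{if $h_\alpha>0$ and $\alpha,\beta,\alpha+\beta$ have equal length.}
\end{equation}
So $T_j$ contains the positive roots of no $A_2$.

Now let $L={}^2F_4(q)$. The short frames are
\[
 \{0001,0121,1121,1221\},\quad\{0010,0110,1110,1232\},\quad\{0011,0111,1111,1231\}.
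\]
Take two elements with leading coefficients $s$ and $t$, and compute their
commutator from \eqref{comm} modulo later blocks.
\begin{itemize}
\item If the leading roots are $0001$ and $0121$, then the commutator has leading
root $1121$ and coefficient $s^\theta t$. This comes from $0001^*=1000$. So no
$T_j$ contains the first frame.
\item If both leading roots are $0010$, then the commutator has coefficient
$s^\theta t+st^\theta$ at $0110$ and is trivial at all earlier roots. The same
holds with $0011$ and $1111$. Hence $k_{0110}\ge h_{0010}-1$ and
$k_{1111}\ge h_{0011}-1$. So each of the other two frames lies in $T_j$ for at
most one $j$.
\end{itemize}
By \eqref{frame}, $\ab(U)\le6e+4$, which gives the upper bounds.

For the lower bounds let $Q$ consist of the last four blocks, and $Q_2$ of the
last two. Then $Q_2$ is central in $Q$, and $Q/Q_2$ is elementary abelian of rank
$6e$. We have
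\begin{gather*}
1221=0110+1111=0111+1110,\qquad 1231=0110+1121=1110+0121,\\
1232=0111+1121=1111+0121.
\end{gather*}
All six roots of $Q/Q_2$ occur as summands. So $Q'=Q_2$, and elements outside
$Q_2$ have at least $q$ conjugates. Given a nonzero functional on $Q_2$, take the
last term of the filtration on which it is nonzero. The corresponding sum above
shows that its form has rank at least $e$. So Proposition~\ref{mark} applies with
$v=6e$.

\subsection{Type $F_4$, characteristic $2$}\label{F4}

We show that $\sigma_\iota(L)\lesssim2^{36e^2}$. Here and in \S\ref{G2} we use the
Borel--Tits theorem \cite[Theorem~3.1.3]{GLS}. Subgroups $H$ with $O_p(H)=1$ have
few generators and can be ignored. Any other $H$ can be conjugated into a proper
standard parabolic subgroup $P$ so that $R=O_p(H)$ equals $H\cap O_p(P)$, and so
that $S=H\cap U$ is a Sylow $p$-subgroup of $H$.

Let $Z=X_{1232}X_{2342}\le Z(U)$. For $i=1,4$ let $N_i$ be generated by the root
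subgroups with $c_i>0$. The graph automorphism interchanges $N_1$ and $N_4$.

\begin{lemma}\label{F4lemma}
If $Z\le C\le U$ and $C$ lies in neither $N_1$ nor $N_4$, then
$|C/C'Z|\le4q^{12}$.
\end{lemma}

\begin{proof}
The roots of $N_1N_4/Z$ are $0122$, $1110$ and those in the four blocks
\begin{align*}
 A_s&=\{0001,0011,0111,0121\},& B_s&=\{1111,1121,1221,1231\},\\
 A_l&=\{1000,1100,1120,1220\},& B_l&=\{1122,1222,1242,1342\}.
\end{align*}
Take $\omega$ generic, with $\omega(\alpha_2)$ and $\omega(\alpha_3)$ very small.
Each block is then a section of the filtration by $\nu$. It is a faithful
$4$-dimensional module for the Levi factor $\mathrm{Sp}_4(q)$, which is transitive
on its nonzero vectors.

\emph{Case 1: some $x\in C$ lies outside $N_1N_4$.} Define $T_j$ as in
\S\ref{Ree}, using $C$ and $C'Z$. In each block let $\gamma$ be the last root whose
basis vector is moved by $x$. Then $k_{\gamma'}\ge h_\gamma$ for some later root
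$\gamma'$ of that block. So $T_j$ contains no whole block.

The long roots outside $Z$ are $0100,0120,0122$ and the cube $A_l\cup B_l$, which
consists of $1000$ plus the sum of any subset of those three.
\begin{itemize}
\item If $T_j$ contains none of the three, then it has at most $6$ roots of the cube.
\item If it contains one or two, then it has at most $4$ roots of the cube, by \eqref{grow}.
\item If it contains all three, then it meets the cube in an antichain, by
\eqref{grow}, and so in at most $3$ roots.
\end{itemize}
So $T_j$ has at most $6$ long roots, and likewise at most $6$ short roots.

\emph{Case 2: $C\le N_1N_4$.} The group $N_1N_4/Z$ has class two, and the blocks
$B_s,B_l$ are central. Choose $u\in C$ outside $N_1\cup N_4$, with coordinates
$(v,\zeta,v',\zeta')$ at $(A_s,0122,A_l,1110)$. Then $(v,\zeta)\ne0$ and
$(v',\zeta')\ne0$. By \eqref{comm}, an element with coordinates $(y,z,y',z')$
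commutes with $u$ modulo $Z$ if and only if
\[
 \mu(v,y')+z'v=\mu(y,v')+\zeta'y,\qquad
 \mu'(y^{(2)},v')+zv'=\mu'(v^{(2)},y')+\zeta y'.
\]
These are equations in $B_s$ and $B_l$. The maps $\mu,\mu'$ are bilinear, and
$y^{(2)}$ is $y$ with its coordinates squared. The abelianization of $C/Z$ is no
larger than the centralizer of $uZ$. So it suffices to show that there are at most
$4q^4$ solutions.

By transitivity, the following ranks can be read off from the root vectors at
$0001$ and $1000$. If $v\ne0$, then the left side of the first equation has rank
$3$ in $(y',z')$. If $v'\ne0$, then its right side has rank at least $2$ in $y$,
and the left side of the second equation has rank $3$ in $(y^{(2)},z)$.

If $v=v'=0$, then $y=y'=0$. If $v=0\ne v'$, then $\zeta\ne0$. The first equation
leaves at most $q^2$ values of $y$, and the second determines $y'$ from $y$ and
$z$. The case $v'=0\ne v$ is symmetric.

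Let both $v$ and $v'$ be nonzero. The first equation expresses $(y',z')$ linearly
in terms of $y$ and two free parameters. After substitution and a linear change of
coordinates in $y$, the second determines $z$ and expresses $y_1^2$ and $y_2^2$
linearly in terms of $y$ and those parameters. Once $y_3$, $y_4$ and the
parameters are fixed, there are at most four solutions.
\end{proof}

Suppose first that $S\le N_1$. The centre of $N_1$ is elementary abelian of index
$q^8$. Proposition~\ref{cancel}, applied with this centre, gives
$\lesssim2^{16e^2}$ isomorphism types. The same holds for $N_4$.

For the remaining $H$ we apply Proposition~\ref{cancel} with $Z$. Since
$RZ=SZ\cap O_p(P)$, it suffices to count the groups $\bar S=SZ/Z$. Apply
Theorem~\ref{container} to $U/Z$. By Lemma~\ref{F4lemma}, the containers lying in
neither $N_1/Z$ nor $N_4/Z$ account for $\lesssim2^{36e^2}$ groups $\bar S$.

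Otherwise, by symmetry, $\bar S$ is generated by few elements and by
$V=\bar S\cap(N_1/Z)$. Here $N_1/Z$ is elementary abelian of rank $13e$. Fix
$x\in S$ whose image in $U/N_1$ is an involution, and let $f$ be the rank of $x-1$
on $N_1/Z$. Then $f\le13e/2$. The quotient $N_1/Z(N_1)$ is the spin module of
$\mathrm{Sp}_6(q)$. On it $x$ acts as a nonidentity element of $\Omega_8^+(q)$, so
$x-1$ has positive even rank over $\F_q$. Hence $f\ge2e$.

The subspace $V_1=(x-1)V$ lies in a fixed space of dimension $f$. Given $V_1$, the
quotient $V/V_1$ lies in $(x-1)^{-1}(V_1)/V_1$, which has dimension $13e-f$. So
the number of choices for $V$ is $\lesssim2^{(f^2+(13e-f)^2)/4}\le2^{125e^2/4}$.
As $125/4<36$, this finishes the proof for $F_4(2^e)$.

\subsection{Type $G_2$, characteristic $3$}\label{G2}

We show that $\sigma_\iota(L)\lesssim3^{e^2}$, keeping the notation $H,P,R,S$ of
\S\ref{F4}. Let $\alpha$ and $\beta$ be the short and long simple roots. Put
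\[
 Z=X_{2\alpha+\beta}X_{3\alpha+2\beta}\le Z(U),\qquad E=X_{3\alpha+\beta}X_{3\alpha+2\beta}.
\]
Let $N$ and $N^\dagger$ be the unipotent radicals that omit $X_\beta$ and
$X_\alpha$ respectively. The graph automorphism interchanges them. The group
$Z(N)=X_{2\alpha+\beta}\times E$ is elementary abelian of index $q^2$ in $N$. So
Proposition~\ref{cancel} settles the case $S\le N$, and likewise $S\le N^\dagger$.
Assume that neither holds.

\emph{Case 1: $P$ is maximal, say $O_3(P)=N$.} Then $H/R\le\mathrm{GL}_2(q)$ has
order divisible by $3$ and no nontrivial normal $3$-subgroup. By Dickson's
classification it contains $\mathrm{SL}_2(3)$. So $H$ contains a quaternion group
$K$ of order $8$ whose involution inverts the elementary abelian group
$N/X_{2\alpha+\beta}$ of order $q^4$. As an $\F_3K$-module this is a sum of $2e$
copies of the absolutely irreducible module of dimension $2$. It therefore has
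$\sigma(\F_3^{2e})\lesssim3^{e^2}$ submodules. Apply Proposition~\ref{cancel} with
the central subgroup $X_{2\alpha+\beta}$.

\emph{Case 2: $P$ is the Borel subgroup.} After conjugating by an element of $U$
we have $H=S\rtimes K$, with $K$ a $2$-generated subgroup of the standard torus.
The proof of Proposition~\ref{cancel} shows that $H$ is a retract of $HZ$. By
Lemma~\ref{retract} we may therefore assume that $Z\le S$.

The group $U/Z$ has class two. With suitable signs, elements with
$(\alpha,\beta)$-coordinates $(s,t)$ and $(s',t')$ have commutator
\[
 (st'-s't,\ s^3t'-s'^3t)\in X_{\alpha+\beta}\times X_{3\alpha+\beta}.
\]
If $st\ne0$, then the centralizer of the first element has order $3q^2$. So a
container $C\le U/Z$ that lies in neither $N/Z$ nor $N^\dagger/Z$ has
$|C/C'|\le3q^2$, and it accounts for $\lesssim3^{e^2}$ groups $S$.

By symmetry we may now assume that $S$ is generated by $S\cap N$ and few elements.
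Put $V=(S\cap N)/Z$. It is an $\F_3$-subspace of $N/Z=\F_q^3$, with coordinates
$(s_1,s_2,s_3)$ at $\alpha$, $\alpha+\beta$, $3\alpha+\beta$. Let $X$ be its
projection to the first coordinate, and let $k=\dim X$.

Suppose that $|S:S\cap N|\ge9$. Fix two elements of $S$ whose $\beta$-coordinates
$t_1,t_2$ are independent over $\F_3$. Then $V$ contains the two spaces
$\{(0,st_i,s^3t_i):s\in X\}$. Their sum is direct, because $t_1\ne\pm t_2$. Given
$X$, the quotient of $V$ by this sum lies in a space of dimension $2e-k$. So the
logarithm of the number of choices is at most
\[
 k(e-k)+(2e-k)^2/4+O(e)\le e^2+O(e).
\]

Finally suppose that $|S:S\cap N|=3$. Then $SN=N\langle g\rangle$ for some
$g=x_\beta(t)$, and $K$ normalizes $\langle g\rangle$. Fix $g$ and $K$. Each
$g$-equivariant homomorphism $\phi:N/Z(N)\to E$ defines an automorphism
$u\mapsto u\phi(u)$ of $N$ that commutes with $g$. These automorphisms form an
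elementary abelian $3$-group $\mathcal A$ normalized by $K$. The module $N/Z(N)$
is free over $\F_3[g]/(g-1)^2$ on a basis of $X_\alpha$, and $(g-1)^2E=0$. So
$\mathcal A$ induces on $N/Z$ all the maps
\[
 (s_1,s_2,s_3)\mapsto(s_1,s_2,s_3+\psi(s_1)),\qquad\psi\text{ additive}.
\]

Suppose two $K$-invariant subspaces lie in one $\mathcal A$-orbit. The elements of
$\mathcal A$ carrying one to the other form a $K$-invariant coset. As $K$ is a
$3'$-group, this coset contains a $K$-fixed element. That element extends to an
automorphism of $N\langle g\rangle K$ fixing $g$ and $K$. Now $H$ is generated by
$S\cap N$, $K$ and one more element. So, up to isomorphism of $H$, we may replace
$V$ by a fixed $K$-invariant representative of its orbit. It therefore suffices to
count the $\mathcal A$-orbits of $g$-invariant subspaces $V$.

Such an orbit is determined by $W=V\cap\{s_1=0\}$ and by the projection of $V$ to
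$(s_1,s_2)$. Let the projection $\tilde W$ of $W$ to $s_2$ have dimension
$l=k+\delta$, and note that it contains $tX$. Let $I=V\cap\{s_1=s_2=0\}$ have
dimension $e-u$. Up to $O(e)$, the logarithms of the numbers of choices are:
\begin{itemize}
\item $k(e-k)$ for $X$, and $\delta(e-l)$ for $\tilde W$;
\item $k(e-l)$ for the map $X\to\F_q/\tilde W$ that specifies the projection of $V$;
\item $u(e-u)$ for $I$;
\item $\delta u$ for the map $\tilde W\to\F_q/I$ that specifies $W$, since
$g$-invariance prescribes this map on $tX$.
\end{itemize}
The total is
\[
 k(e-k)+l(e-l)+u(e-u+\delta)\le\frac{e^2-\delta^2}{2}+\frac{(e+\delta)^2}{4}
 =e^2-\frac{(e-\delta)^2}{4}\le e^2 .
\]
This completes the proof of Theorem~\ref{main}.\qed

\end{document}
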